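\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\renewcommand\Re{\operatorname{Re}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\match}{match}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[A Weyl inequality for dense hypergraphs]{A Weyl inequality for dense hypergraphs and symmetric tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A symmetric tensor of order $k \geq 3$ and dimension $n$ has $n(k-1)^{n-1}$ complex eigenvalues. We show that if two such tensors have bounded entries and are close in the cut norm, then their eigenvalues can be paired, with multiplicity, so that each one moves by a small multiple of $n^{k-1}$. The estimate is uniform in $n$. This proves Cooper's Weyl-type conjecture in the normalization of dense hypergraphs. More precisely, along any convergent sequence of tensors, we determine the exponential growth rate of the number of eigenvalues near every nonzero point of the plane.
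\end{abstract}

\maketitle

\section{Introduction}

The \emph{matching distance} between two finite multisets of complex numbers of equal size is the least $r$ for which some bijection between them moves every point by at most $r$. We write $\match(A,B)$ for the matching distance between the spectra of $A$ and $B$. For Hermitian matrices, it obeys a classical bound in which the dimension does not appear.

\begin{theorem}[Weyl] \label{thm:weyl}
If $A$ and $B$ are Hermitian matrices of the same size, then $\match(A,B)$ is at most the operator norm of $A-B$.
\end{theorem}

In particular, dense graphs which are close in the cut norm have close spectra; see \cite{BCLSV} for the role of this fact in the theory of graph limits. Cooper \cite{C} asked for an analogue for hypergraphs. To state his question, we recall the eigenvalues introduced by Qi \cite{Q} and Lim \cite{L}. Throughout, $d := k-1$.

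\begin{definition}[Spectrum of a tensor]
A \emph{tensor} of order $k$ and dimension $n$ is a complex array $A = (a_{i_1 \cdots i_k})$ with indices in $\{1,\ldots,n\}$. It is \emph{symmetric} if its entries are invariant under permutations of the indices. A number $\lambda$ is an \emph{eigenvalue} of $A$, with \emph{eigenvector} $x \in \C^n \setminus \{0\}$, if
\begin{equation} \label{eq:eig}
 \lambda x_i^d - \sum_{j_1, \ldots, j_d} a_{i j_1 \cdots j_d} x_{j_1} \cdots x_{j_d} = 0, \qquad 1 \leq i \leq n.
\end{equation}
The resultant of these $n$ forms is a monic polynomial in $\lambda$ of degree $nd^{n-1}$. The \emph{spectrum} of $A$ is the multiset of its roots.
\end{definition}

Following Cooper and Dutle \cite{CD}, the spectrum of a $k$-uniform hypergraph is that of its \emph{adjacency tensor}, whose entries are $1/d!$ on edges and $0$ elsewhere.

Cooper \cite[Conjecture 1]{C} conjectured that $\match(A,B)$ is bounded by a function of some norm of $A-B$ which tends to zero with the norm. For bounded tensors of fixed dimension this is just the continuity of roots, so the issue is uniformity in $n$. His intended applications were to dense hypergraphs, whose largest eigenvalues have order $n^{k-1}$. The spectrum of the all-ones tensor $J_n$ is known \cite{CD2}, and the conjecture would transfer it to complete and random hypergraphs. He proved the following special case, in which multiplicities are ignored.

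\begin{theorem}[Cooper]
For $k = 3$, the sets of eigenvalues of the complete hypergraph and of $J_n/2$ are at Hausdorff distance $o(n^2)$.
\end{theorem}

Zheng \cite{Z} later computed the characteristic polynomial of the complete $3$-uniform hypergraph. For random hypergraphs, the spectral radius of the centered adjacency tensor was bounded in \cite{C}, and Liu and Bu \cite{LB} recently found its order for even $k$. Without an analogue of Theorem \ref{thm:weyl}, such bounds do not give a pairing of eigenvalues. We know of no earlier estimate for $\match(A,B)$ that applies to arbitrary dense hypergraphs and is uniform in $n$.

\section{Main Results}

From now on, $k \geq 3$ is fixed.

\subsection{Symmetric tensors with bounded entries}

The \emph{cut norm} of a tensor is
$$ \|A\|_\square := n^{-k} \max_{S_1, \ldots, S_k} \Big| \sum_{i_1 \in S_1, \ldots, i_k \in S_k} a_{i_1 \cdots i_k} \Big|. $$
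Our main result is Cooper's conjecture for this norm.

\begin{theorem} \label{thm:match}
For every $\eps > 0$, there exists $\delta > 0$, depending only on $k$ and $\eps$, with the following property. If $A$ and $B$ are complex symmetric tensors of order $k$ and any dimension $n$, with entries of modulus at most $1$, and $\|A - B\|_\square \leq \delta$, then
$$ \match(A,B) \leq \eps n^{k-1}. $$
\end{theorem}

\begin{corollary} \label{cor:hyper}
Adding or deleting $o(n^k)$ edges of a $k$-uniform hypergraph on $n$ vertices moves its spectrum by $o(n^{k-1})$ in the matching distance. Moreover, if $A_n$ is the adjacency tensor of a random hypergraph with independent edges of probability $p$, then $n^{1-k}\match(A_n, pJ_n/d!) \to 0$ almost surely.
\end{corollary}

\begin{remark} \label{rem:sharp}
Neither hypothesis on $A$ and $B$ can be dropped.
\begin{enumerate}[(i)]
\item Let $a_{i j_1 \cdots j_d} = \one_{\{j_1 < i\}}$ and $b_{i j_1 \cdots j_d} = \one_{\{j_1 \leq i\}}$, so that $\|A - B\|_\square = 1/n$. For $\lambda \neq 0$, induction on $i$ in \eqref{eq:eig} gives $x = 0$, so all eigenvalues of $A$ vanish. For $B$ and $x_i = i$, the sum in \eqref{eq:eig} is at least $(n/2)^d x_i^d$. By the Perron--Frobenius theorem for tensors \cite{YY}, $B$ has an eigenvalue of size at least $(n/2)^d$.
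\item Take $k = 3$ and $n = 2$, and identify symmetric tensors with cubic forms. The critical values of $(x(x+y)^2 + t x^3)/(x^3 + y^3)$ are eigenvalues of the numerator, and two of them are asymptotic to $\pm \frac23 \sqrt{t}$ as $t \searrow 0$. Multiplying by $t^{-1/2}$ shows that the conjecture is false without a bound on the entries.
\end{enumerate}
\end{remark}

\subsection{Convergent sequences of tensors}

We obtain Theorem \ref{thm:match} from a description of the limiting spectrum. A \emph{kernel} is a bounded symmetric measurable function $T : [0,1]^k \to \C$. Its cut norm is defined by integrating over products of measurable sets, and we put
$$ (TX^d)(t) := \int T(t,s_1,\ldots,s_d) X(s_1) \cdots X(s_d) \, \dd s. $$
We identify a vector in $\C^n$ with a step function on $n$ equal intervals, and a symmetric tensor with a step kernel. The eigenvalues of the step kernel are, by definition, those of the tensor divided by $n^d$.

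Let $\mu_d$ be the set of $d$-th roots of unity and $P$ its convex hull; thus $P = [-1,1]$ when $k=3$. For $z \in P$, let $h(z)$ be the largest entropy of a probability measure on $\mu_d$ with mean $z$.

\begin{definition}[Spectral entropy]
A \emph{solution} for $T$ is a triple $(c,u,\lambda)$, where $c \in L^\infty[0,1]$, $\|u\|_{L^k} = 1$, $\lambda \in \C\setminus\{0\}$, and
\begin{equation} \label{eq:sol}
 \lambda u^d = T(cu)^d.
\end{equation}
It is \emph{admissible} if $c$ takes values in $P$. Its \emph{entropy} is then $\Ent(c) := \int_0^1 h(c(t)) \, \dd t$. Let $\Sigma(\lambda)$ be the supremum of the entropies of the admissible solutions with this value of $\lambda$, where $\sup \emptyset = -\infty$. For a set $K$, let $\Sigma(K) := \sup_{\lambda \in K} \Sigma(\lambda)$.
\end{definition}

\begin{theorem} \label{thm:main}
Let $A_n$ be symmetric tensors of dimension $n \to \infty$ with entries of modulus at most $1$, and assume $\|A_n - T\|_\square \to 0$ for a kernel $T$. Let $\mathcal{N}_n(K)$ be the number of eigenvalues of the tensor $n^{-d} A_n$ in $K$, counted with multiplicity. Then
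\begin{enumerate}[(i)]
\item for every compact $K \subset \C \setminus \{0\}$,
$$ \limsup_{n \to \infty} \tfrac{1}{n} \log \mathcal{N}_n(K) \leq \Sigma(K), $$
\item for every open $U \subset \C \setminus \{0\}$,
$$ \liminf_{n \to \infty} \tfrac{1}{n} \log \mathcal{N}_n(U) \geq \Sigma(U). $$
\end{enumerate}
Here $n$ may run through any infinite set of integers.
\end{theorem}

To interpret \eqref{eq:sol}, note that the sums in \eqref{eq:eig} are nearly determined by a few averages of $x$. They in turn determine each $x_i$ up to a factor in $\mu_d$. The function $c$ records the local mean of these factors, and $\Ent(c)$ measures the number of ways to choose them.

\subsection{Discussion and open problems}

Part (i) of Theorem \ref{thm:main} uses subharmonicity to compare $A_n$ with a small Gaussian perturbation, in the spirit of \'Sniady's regularization of non-normal matrices \cite{S}.

Part (ii) is where symmetry matters. Eigenvectors of a symmetric tensor are critical points of a Rayleigh quotient with denominator $\sum x_i^k$. The quotient is holomorphic, so its nondegenerate critical points all have the same Morse index and cannot cancel, as in the classical theory of Lefschetz pencils. We transfer them from a block model to $A_n$ by interleaving sublevel sets, a device familiar from persistent homology \cite{CEH}. This breaks down near the \emph{isotropic} cone $\sum x_i^k = 0$. The main step is therefore to prove that solutions of maximal entropy are not isotropic.

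Our proof uses compactness and gives no explicit $\delta$. It would be interesting to know whether $\delta$ can be a power of $\eps$. We also leave open the corresponding problem for sparse hypergraphs, whose eigenvalues live on a smaller scale.

\subsection{Organization}

Section \ref{sec:match} derives Theorem \ref{thm:match} and Corollary \ref{cor:hyper} from Theorem \ref{thm:main}. Section \ref{sec:main} proves Theorem \ref{thm:main} assuming two lemmas, which are established in Section \ref{sec:lemmas}.

\subsection{Notation}

Norms $\|\cdot\|_p$ and unlabelled integrals refer to Lebesgue measure on $[0,1]$ or its powers. The letter $C$ denotes constants which may change from line to line. The limit kernel $T$ satisfies $|T| \leq 1$, and $T_m$ is its average over dyadic cubes of side $2^{-m}$. An \emph{$m$-step} function is one which is constant on the dyadic intervals of that length.

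For a kernel $W$, set $W[X] := \int X \cdot WX^d$, and let $\|W\|$ be its norm as a $k$-linear form on $L^k$. Then $\|WX^d\|_{k/d} \leq \|W\| \|X\|_k^d$. Truncating the arguments at height $L \geq 1$ gives
$$ \|W\| \leq C \big(L^k \|W\|_\square + L^{-d} \|W\|_\infty\big). $$
Hence $\|A_n - T\| \to 0$ and $\|T_m - T\| \to 0$.

An \emph{$\eps$-solution} is defined like a solution, with \eqref{eq:sol} replaced by the bound $\|\lambda u^d - T(cu)^d\|_{k/d} \leq \eps$. It satisfies
\begin{equation} \label{eq:size}
 |\lambda| - \eps \leq \|cu\|_1^d \leq \|c\|_2^d.
\end{equation}

\section{Proof of Theorem \ref{thm:match} and Corollary \ref{cor:hyper}} \label{sec:match}

\subsection{Basic properties of the spectral entropy}

The function $h$ is continuous, strictly concave, invariant under $\mu_d$, and smooth in the relative interior of $P$. Concavity and Pinsker's inequality give
\begin{equation} \label{eq:pinsker}
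 h(tz) \geq h(z) + (1-t)|z|^2/2, \qquad 0 \leq t \leq 1.
\end{equation}
If $(c,u,\lambda)$ is a solution, so is $(tc,u,t^d\lambda)$ for $t \neq 0$. Since $c \neq 0$, it follows that
\begin{equation} \label{eq:star}
 \Sigma(t\lambda) > \Sigma(\lambda) \quad \text{whenever } 0 < t < 1 \text{ and } \Sigma(\lambda) > -\infty.
\end{equation}

\begin{lemma} \label{lemma:limit}
Let $(c_j,u_j,\lambda_j)$ be $o(1)$-solutions for kernels $W_j$ with $\|W_j - T\| \to 0$. Assume that the $c_j$ are uniformly bounded and $\lambda_j \to \lambda \neq 0$. Along a subsequence, there are $\mu_d$-valued functions $\omega_j$ and a solution $(c,u,\lambda)$ for $T$ such that $c_j \omega_j \to c$ weakly in $L^2$ and $c_j u_j^k \to c u^k$ weakly in $L^1$. If the $c_j$ take values in $P$, then so does $c$, and $\Ent(c) \geq \limsup \Ent(c_j)$ along the subsequence.
\end{lemma}

\begin{proof}
We may assume $X_j := c_j u_j \to X$ weakly in $L^k$. Approximating $T$ by $T_m$ shows that $W_j X_j^d \to TX^d$ in $L^{k/d}$. Let $u$ be a measurable $d$-th root of $TX^d/\lambda$, and choose $\omega_j$ to minimize $|u_j - \omega_j u|$ pointwise. As $|u_j - \omega_j u|^d \leq |u_j^d - u^d|$, we have $\|u_j - \omega_j u\|_k \to 0$. Let $c$ be a weak limit of $c_j \omega_j$. Then $X = cu$, which gives \eqref{eq:sol}, and $c_j u_j^k = X_j u_j^d$ converges weakly to $cu^k$. The last claim holds because $P$ is convex and $h$ is concave.
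\end{proof}

Define $\Sigma^0$ like $\Sigma$, using only \emph{isotropic} solutions, that is, those with $\int c u^k = 0$. By Lemma \ref{lemma:limit}, both functions are upper semicontinuous on $\C \setminus \{0\}$. Their suprema over compact sets, when finite, are attained by solutions.

\subsection{Proof of Theorem \ref{thm:match}}

Suppose the theorem fails along a sequence of pairs $A_n, B_n$ with $\|A_n - B_n\|_\square \to 0$. By continuity of roots, the dimensions tend to infinity.

After passing to a subsequence and relabelling indices, $A_n$ converges in cut norm to a kernel $T$. This is the compactness theorem of Lov\'asz and Szegedy \cite{LS}, whose proof applies to every $k$. Namely, the weak regularity lemma for arrays \cite{FK} gives nested partitions; one orders the indices so that the parts are intervals, passes to the limit in the part sizes and block averages, and applies martingale convergence. With the same relabelling, $B_n \to T$.

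Divide all eigenvalues by $n^d$, so that they lie in the closed unit disk, and fix $0 < \eta < 1$. By \eqref{eq:star} and upper semicontinuity, the annulus $\{\eta \leq |\lambda| \leq 1\}$ is covered by finitely many closed disks $K_j$, with centers $\lambda_j$ in the annulus and radii less than $\eta$, such that either $\Sigma(K_j) = -\infty$ or $\Sigma(K_j) < \Sigma((1-\eta)\lambda_j)$. Apply Theorem \ref{thm:main}. For large $n$, disks of the first kind contain no eigenvalues. For a disk of the second kind, $B_n$ has exponentially more eigenvalues within $\eta$ of $(1-\eta)\lambda_j$ than $A_n$ has in $K_j$.

We can therefore assign to the eigenvalues of $A_n$ in the annulus distinct eigenvalues of $B_n$ at distance at most $3\eta$. The same holds with $A_n$ and $B_n$ exchanged. By the Mendelsohn--Dulmage theorem \cite{MD}, the union of these two matchings contains a matching that covers the eigenvalues of both tensors in the annulus. The remaining eigenvalues have modulus less than $\eta$ and may be paired arbitrarily. Thus $\match(A_n,B_n) \leq 3\eta n^d$, a contradiction for small $\eta$. \qed

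\subsection{Proof of Corollary \ref{cor:hyper}}

The first claim is immediate from Theorem \ref{thm:match}. For the second, Hoeffding's inequality and a union bound over the $2^{kn}$ choices of sets give $\|A_n - pJ_n/d!\|_\square \to 0$ almost surely. \qed

\section{Proof of Theorem \ref{thm:main}} \label{sec:main}

In this section $A_n$ denotes the step kernel. For a vector $x$, the power $x^d$ standing alone is taken entrywise.

\subsection{Counting choices of roots of unity}

The function $T_m X^d$ depends on only $2^m$ averages of $X$. Letting $m \to \infty$ slowly, we can split the ball $\{\|X\|_k \leq 2\}$ into $e^{o(n)}$ convex \emph{cells}, on each of which the values $A_n X^d$ have $L^2$-diameter at most $\vartheta_n \to 0$. (These values are uniformly bounded, so smallness in $L^{k/d}$ and in $L^2$ are equivalent.)

\begin{lemma} \label{lemma:count}
Let $K \subset \C \setminus \{0\}$ be compact and $\eps_n \to 0$. Uniformly over $u \in \C^n$ with $\|u\|_k = 1$, the number of $\sigma \in \mu_d^n$ such that $(\sigma,u,\lambda)$ is an $\eps_n$-solution for $A_n$ for some $\lambda \in K$ is at most $\exp(n \Sigma(K) + o(n))$. If we also require $|\int \sigma u^k| \leq \eps_n$, then $\Sigma$ may be replaced by $\Sigma^0$. The same holds for any uniformly bounded sequence of step kernels converging to $T$.
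\end{lemma}

\begin{proof}
Sort these $\sigma$ by the cell containing $\sigma u$, and let $c$ be the average of a largest class. By subadditivity of entropy, this class has at most $e^{n \Ent(c)}$ elements. The vector $cu$ lies in the same cell, so $(c,u,\lambda)$ is an admissible $o(1)$-solution for some $\lambda \in K$. The bound on $\int \sigma u^k$ also passes to the average. Now apply Lemma \ref{lemma:limit}.
\end{proof}

\subsection{The upper bound}

Fix $\lambda_0 \neq 0$ and a large integer $p$. Set
$$ \varphi(\lambda) := \max\{0, \Re (\lambda/\lambda_0)^p - 1/2\} \quad \text{if } |\arg(\lambda/\lambda_0)| < \pi/(2p), $$
and $\varphi := 0$ elsewhere. This function is subharmonic and exceeds $1/4$ near $\lambda_0$. Let $K_p$ be the part of its support in $\{|\lambda| \leq 2\}$. By \eqref{eq:star} and upper semicontinuity, $\limsup_p \Sigma(K_p) \leq \Sigma(\lambda_0)$. By a covering argument, part (i) will follow if we show that the sum of $\varphi$ over the spectrum of $A_n$ is at most $\exp(n\Sigma(K_p) + o(n))$.

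Let $\Xi$ be an $n \times n$ matrix of independent centered complex Gaussian entries of variance $1/n$. The event $\mathcal{G}$ that its operator norm is at most $3$ has probability tending to one. Choose $\eta = \eta_n \to 0$ with $\eta \geq n^{-1/4}$ and $\vartheta_n = o(\eta)$. The sum of $\varphi$ over the spectrum of the tensor $x \mapsto A_n x^d + \zeta \eta \Xi x^d$ is a subharmonic function of $\zeta \in \C$. Since $\Xi$ and $\mathcal{G}$ are invariant under phases, its value at $\zeta = 0$ is at most its conditional expectation at $\zeta = 1$ given $\mathcal{G}$. On $\mathcal{G}$, all eigenvalues at $\zeta=1$ have modulus at most $2$. It remains to bound the expected number of them in $K_p$.

Put $y := x^d$ and $F(x,\lambda) := (\lambda - \eta\Xi) y - A_n x^d$. By Sard's theorem, almost surely the zeros of $F$ in $\mathbb{P}^{n-1} \times \C$ are nondegenerate. The multiplicity of an eigenvalue is then its number of eigenlines. Each eigenline meets the shell $1 \leq \|y\|_2 \leq 1 + 1/n$ in area at least $1/(Cn)$. By the Kac--Rice formula for level sets \cite[Chapter 6]{AW}, the expected total area is the integral, over the shell and over $\lambda \in K_p$, of
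$$ \E\big[ \det(DF\, DF^*) \one_{\mathcal{G}} \,\big|\, F(x,\lambda) = 0 \big] $$
times the density of $F(x,\lambda)$ at $0$. Only points with $\|\lambda y - A_n x^d\|_2 \leq 4\eta$ contribute. At these points $\|x\|_k$ is bounded above and below.

On $\mathcal{G}$, the column $\partial F/\partial x_j$ has Euclidean norm at most
$$ d(|\lambda| + 3\eta)|x_j|^{d-1} + Cn^{-1/2}. $$
By the Cauchy--Binet formula and Hadamard's inequality, $\det(DF\,DF^*)$ is at most $n^C$ times the product of the squares of these bounds. If $v$ is one value of $A_n X^d$ on the cell containing $x$, the density is at most
$$ e^{o(n)} \prod_{j=1}^n \frac{1}{\pi\eta^2} e^{-|\lambda y_j - v_j|^2/\eta^2}. $$
Now change variables from $x$ to $y$. By Lemma \ref{lemma:count}, each $y$ has at most $\exp(n\Sigma(K_p) + o(n))$ contributing preimages. For each cell and each $\lambda$, what remains is a product of $n$ integrals
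$$ \int_\C \big(|\lambda| + 3\eta + Cn^{-1/2}|y|^{1/d-1}\big)^2 \frac{e^{-|\lambda y - v_j|^2/\eta^2}}{\pi\eta^2} \, \dd^2 y. $$
Each of them is $1 + o(1)$, uniformly in $v_j$, since the average of $|y|^{2/d-2}$ against this Gaussian is $O(\eta^{-2})$. There are $e^{o(n)}$ cells, so part (i) follows.

\subsection{Solutions of maximal entropy}

Fix $\lambda_0$ with $\Sigma(\lambda_0) > -\infty$, and let $D_r$ be the closed disk of radius $r$ about $\lambda_0$. By \eqref{eq:star}, $r \mapsto \Sigma(D_r)$ is strictly increasing on $(0,|\lambda_0|)$. Fix a point $r < |\lambda_0|/4$ at which it is differentiable; such $r$ can be arbitrarily small. To prove part (ii), it suffices to show
\begin{equation} \label{eq:lower}
 \mathcal{N}_n(D_{2r}) \geq \exp(n\Sigma(D_r) - o(n)).
\end{equation}
We need the next two lemmas, whose proofs are in Section \ref{sec:lemmas}.

\begin{lemma}[Stability] \label{lemma:stable}
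There exists $\kappa_0 > 0$ such that, for every $\kappa > 0$, the following holds with a constant $C$ depending only on $k, \lambda_0, r, \kappa$. Let $(c,u,\lambda)$ be an admissible $\eps$-solution for $T$, where $0 < \eps \leq 1/C$ and $\lambda \in D_{r'}$ for some $r' \in [r/2,r]$. Assume $c \in (1-\kappa)P$ outside a set of measure $\kappa_0$. Then, for all large $m$, the kernel $T_m$ has an admissible $m$-step solution with eigenvalue in $D_{r' + C\eps}$ and entropy at least $\Ent(c) - o(1)$. In particular, by Lemma \ref{lemma:limit},
\begin{equation} \label{eq:stable}
 \Sigma(D_{r' + C\eps}) \geq \Ent(c).
\end{equation}
\end{lemma}

\begin{lemma}[Maximizers are not isotropic] \label{lemma:iso}
Let $(c,u,\lambda)$ be an admissible solution for $T$ with $\lambda \in D_r$ and $\Ent(c) = \Sigma(D_r)$. Then $c$ lies in the relative interior of $P$ almost everywhere, and $\int c u^k \neq 0$.
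\end{lemma}

\subsection{The lower bound}

We now prove \eqref{eq:lower}. By Lemma \ref{lemma:iso} and upper semicontinuity, we can fix $0 < \delta < r/4$ with
\begin{equation} \label{eq:gap}
 \Sigma^0(D_{r+4\delta}) < \Sigma(D_r).
\end{equation}
Put $r_1 := r/2$ and $r_2 := r + 2\delta$.

We may replace $A_n$ by an arbitrarily close generic symmetric tensor $A$. A generic line through the Fermat form is transverse to the discriminant hypersurface, so it is a Lefschetz pencil \cite[Chapter 1]{GKZ}. Thus, with $N(x) := \int x^k$, each eigenvalue of $A$ has exactly one eigenline, on which $N \neq 0$, and this line is a nondegenerate critical point of $A[x]/N(x)$.

\medskip\noindent\emph{Step 1: a block model.}
Apply Lemma \ref{lemma:stable} to a maximizer, with $\eps \to 0$. We obtain admissible $m$-step solutions $(c_m,u_m,\lambda_m)$ for $T_m$ with $\liminf \Ent(c_m) \geq \Sigma(D_r)$ and $\limsup |\lambda_m - \lambda_0| \leq r$. By Lemma \ref{lemma:limit} and strict monotonicity, $|\lambda_m - \lambda_0| \to r$.

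Split $\{1,\ldots,n\}$ into $R = 2^m$ consecutive blocks of nearly equal size, and let $E$ denote averaging over blocks. Let $B$ be a symmetric kernel which is constant on products of blocks, with values within $1/n$ of those of $T_m$. We will choose these values generically in Step 4.

For $\sigma \in \mu_d^n$ and a block-constant unit vector $u$, the vector $\sigma u$ is an eigenvector of $B$ with eigenvalue $\lambda \neq 0$ exactly when $(E\sigma,u,\lambda)$ is a solution for $B$. Such a $u$ exists exactly when $\lambda$ is an eigenvalue of the $R$-dimensional tensor $X \mapsto (E\sigma)^d BX^d$. For fixed $m$, continuity of roots and Stirling's formula therefore give $\exp(n\Ent(c_m) - o(n))$ vectors $\sigma$ that yield an eigenvalue $\lambda_m + o(1)$. Let $m \to \infty$ with $n$, so slowly that this remains true and that the constants $C(R)$ below are $e^{o(n)}$. Then $\|A - B\| \to 0$.

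\medskip\noindent\emph{Step 2: sublevel sets.}
Fix even, piecewise polynomial $C^3$ functions $\beta$ and $\rho$ as follows. We require $0 \leq \beta \leq 1$, with $\beta = 1$ on $[0,1]$ and $\beta = 0$ on $[2,\infty)$. We require $\rho > 0$, $|\rho'| \leq 1$ and $|s| \leq \rho(s) \leq |s| + 1$, with $\rho(s) = |s|$ for $|s| \geq 1$. Write $\rho_\eps(s) := \eps\rho(s/\eps)$. For a small constant $\kappa_1 > 0$, let
$$ Q(x) := \|Ex\|_k^k + \|x\|_k^k \, \beta\Big( \frac{\|Ex\|_k^k}{\kappa_1 \|x\|_k^k} \Big), \qquad S := \{x \in \C^n : Q(x) = 1\}. $$
Then $S$ is a $C^2$ sphere, invariant under phases, on which $\|x\|_k$ is bounded above and below. The $L^{k/d}$-norm of the gradient of $Q$ is bounded on $S$.

Put $f_A := \Re(A[x] - \lambda_0 N(x))$, and define $f_B$ likewise. Choose $\eps = \eps_n \to 0$ such that $|f_A - f_B| \leq \eps$ on $S$ for every allowed $B$. For $i = 1,2$, define
$$ p_i^\pm(s) := (r_i \pm \delta)\rho_\eps(s) \pm 2\eps\beta(s/\sqrt{\eps}), $$
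$$ V_i^\pm := \{x \in S : f_B \leq p_i^\pm(|N|)\}, \qquad U_i := \{x \in S : f_A \leq r_i \rho_{\eps'}(|N|)\}, $$
where $0 < \eps' \leq \eps$. Treating $|N| \leq \sqrt\eps$ and $|N| \geq \sqrt{\eps}$ separately, we see that for large $n$
\begin{equation} \label{eq:sandwich}
 V_i^- \subset U_i \subset V_i^+ .
\end{equation}

\medskip\noindent\emph{Step 3: critical points.}
Let $(p,q)$ be one of the pairs $(p_1^-,p_2^-)$, $(p_1^-,p_1^+)$, $(p_2^-,p_2^+)$. Then $p < q$, and the two corresponding sets are $\{g \leq 0\}$ and $\{g \leq 1\}$, where
$$ g := \frac{f_B - p(|N|)}{q(|N|) - p(|N|)}. $$
Let $x$ be a critical point of $g$ on $S$ with value $t \in [0,1]$, and put $p_t := (1-t)p + tq$. The Lagrange condition reads
\begin{equation} \label{eq:lagrange}
 \Re(\dd B[x] - \lambda \, \dd N) = \alpha \, \dd Q, \qquad \lambda := \lambda_0 + p_t'(|N|) \frac{\overline{N}}{|N|},
\end{equation}
with $\lambda := \lambda_0$ when $N = 0$. We have $\lambda \in D_{r+4\delta}$. Euler's identity gives $\alpha = p_t(|N|) - |N| p_t'(|N|) = O(\eps)$. Therefore $\|Bx^d - \lambda x^d\|_{k/d} = O(\eps)$.

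Since $|Bx^d| \leq 2\|Ex\|_k^d$, we get $\|Ex\|_k^k \geq 3\kappa_1\|x\|_k^k$, provided $\kappa_1$ was chosen small in terms of $k$ and $\lambda_0$. Hence $Q = \|Ex\|_k^k$ near $x$. Now \eqref{eq:lagrange} shows that $x^d$ is block-constant. So $x = \sigma u$ with $\sigma \in \mu_d^n$ and $u$ block-constant.

Call $x$ \emph{exceptional} if $|N(x)| \leq 2\sqrt{\eps}$. Apply Lemma \ref{lemma:count} to $B$, with $u$ in a $1/m$-net of the block-constant unit vectors. It shows that at most
\begin{equation} \label{eq:exceptional}
 \exp(n\Sigma^0(D_{r+4\delta}) + o(n))
\end{equation}
vectors $\sigma$ occur in exceptional critical points. The same bound holds for the $\sigma$ that occur in eigenvectors $\sigma u \in S$ with $|N| \leq 2\sqrt\eps$ and eigenvalue in $D_{r+4\delta}$.

Near a non-exceptional point, $g$ is an increasing affine function of
$$ \frac{f_B}{|N|} = \Re\Big( e^{i\theta} \Big(\frac{B[x]}{N(x)} - \lambda_0\Big) \Big), \qquad \theta := \arg N. $$
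The critical points of this function with positive value lie on eigenlines. There are $k$ on each eigenline, and the critical value is $|\lambda - \lambda_0|$. A nondegenerate one has index $n$: the variable $\theta$ contributes $1$, and the real part of a holomorphic function on $\mathbb{P}^{n-1}$ contributes $n-1$.

\medskip\noindent\emph{Step 4: the choice of $B$.}
We claim that, for generic block values, all the critical points in Step 3 are nondegenerate, have no zero coordinate, and have value different from $0$ and $1$. We also claim that each $\sigma$ occurs in at most $C(R)$ of them.

Fix $\sigma$ and a nonempty set $J$ of blocks on which $c := E\sigma$ is nonzero. For $u$ supported on $J$, set $X := cu = E(\sigma u)$; then $N(\sigma u) = \int_J X^k/c^d$. The formula for $g$ thus defines a function $g_J$ on the sphere $\{X \in \C^J : \|X\|_k = 1\}$. By varying the values of $B$ on $J^k$, we can prescribe the value and the differential of $g_J$ at any given point. By Sard's theorem for semialgebraic maps, for generic values $g_J$ is a Morse function for which $0$ and $1$ are regular. It has at most $C(R)$ critical points, since its semialgebraic description has complexity bounded in terms of $R$ and $k$. Varying the values of $B$ with exactly one index outside $J$, we also arrange that $BX^d$ is nonzero on every block outside $J$ at each of these points. We impose these conditions for the finitely many choices of $\sigma$, $J$ and $(p,q)$.

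Now let $x = \sigma u$ be as in Step 3, and let $J$ be the support of $X = Ex$. Near $x$, both $g$ and $Q$ are functions of $(Ex,N)$. Hence $X$ is a critical point of $g_J$, and it determines $N$ and $\lambda$. Outside $J$, equation \eqref{eq:lagrange} reads $\lambda u^d = BX^d \neq 0$. This gives the bound $C(R)$. It also shows that $u$ has no zeros and that $c = 0$ outside $J$.

Finally, let $v$ be in the kernel of the Hessian of $g$ at $x$. Linearizing \eqref{eq:lagrange} shows that $x^{d-1}v$ is block-constant, so $v = \sigma u'$ with $u'$ block-constant. On vectors of this form $g$ factors through $g_J$, which is nondegenerate at $X$. Thus $u' = 0$ on $J$, and $v$ does not change $(Ex,N)$ to first order. The linearized equation outside $J$ then becomes $\lambda x^{d-1}v = 0$. So $v = 0$, and the claim is proved.

\medskip\noindent\emph{Step 5: homology.}
Let $\Delta$ be the total number of exceptional critical points for the three pairs. Let $M(a,b)$ be the number of eigenlines of $B$ with $a < |\lambda - \lambda_0| < b$ on which $|N| > 2\sqrt\eps$ at points of $S$. By Step 4, \eqref{eq:exceptional} also bounds $\Delta$. An eigenline without zero coordinates arises from at most $d^R$ vectors $\sigma$. So Step 1 and \eqref{eq:gap} give
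\begin{equation} \label{eq:model}
 k M(r_1+\delta, r_2-\delta) - 3\Delta \geq \exp(n\Sigma(D_r) - o(n)).
\end{equation}
With coefficients in a field, the Morse inequalities and Step 3 yield
\begin{align*}
 \dim H_n(V_2^-,V_1^-) &\geq kM(r_1-\delta,r_2-\delta) - \Delta, \\
 \dim H_{n+1}(V_2^+,V_2^-) &\leq \Delta, \\
 \dim H_n(V_1^+,V_1^-) &\leq kM(r_1-\delta,r_1+\delta) + \Delta.
\end{align*}
Consider the composition
$$ H_n(V_2^-,V_1^-) \longrightarrow H_n(V_2^+,V_1^-) \longrightarrow H_n(V_2^+,V_1^+). $$
By the exact sequences of triples, the kernels of the two maps are quotients of $H_{n+1}(V_2^+,V_2^-)$ and $H_n(V_1^+,V_1^-)$. Hence the rank of the composition is at least the left side of \eqref{eq:model}. By \eqref{eq:sandwich}, the composition factors through $H_n(U_2,U_1)$.

Keeping $n$ and $A$ fixed, take $\eps'$ small. Then $f_A/\rho_{\eps'}(|N|)$ has no critical point with $|N| \leq \eps'$ and value in $[r_1,r_2]$. Otherwise, letting $\eps' \to 0$ in the analogue of \eqref{eq:lagrange} would produce an eigenvector of $A$ with $N = 0$. The other critical points are described as in Step 3. So $\dim H_n(U_2,U_1)$ is at most $k$ times the number of eigenvalues of $A$ in $D_{r_2}$. This proves \eqref{eq:lower} and completes the proof of Theorem \ref{thm:main}. \qed

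\section{Proof of Lemmas \ref{lemma:stable} and \ref{lemma:iso}} \label{sec:lemmas}

For an $m$-step kernel $W$ and an $m$-step function $c$, the substitution $X = cu$ identifies the $m$-step solutions with the eigenvectors
\begin{equation} \label{eq:X}
 \lambda X^d = c^d \, WX^d, \qquad \lambda \neq 0,
\end{equation}
up to normalization. Given $X$, we recover $u$ as $X/c$ where $c \neq 0$, and as any $d$-th root of $WX^d/\lambda$ elsewhere.

On the support of $c$, symmetry of $W$ makes \eqref{eq:X} the equation for a critical point, with value zero, of $\lambda\int X^k/c^d - W[X]$. Consider a holomorphic family of such eigenvectors in which $c$ has the form $c_0 e^{\varphi}$. Differentiating the critical value gives
\begin{equation} \label{eq:variation}
 \dot\lambda \int cu^k = \dot W[X] + d\lambda \int \dot\varphi \, cu^k .
\end{equation}
Both proofs rest on this identity.

\subsection{Proof of Lemma \ref{lemma:stable}}

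We first absorb the error into a complex rescaling of $c$, and then make the rescaling real. The second step is needed because $P$ is real when $k=3$.

Replace $c$ and $u$ by their dyadic averages, and renormalize $u$. For large $m$, we get an admissible $m$-step $2\eps$-solution for $T_m$ whose entropy is no smaller. The set $G := \{c \in (1-\kappa/2)P\}$ has complement of measure at most $2\kappa_0$. Define
$$ \gamma := -\tfrac{\dd}{\dd t}\big|_{t=0} h(e^t c) \geq 0 \quad \text{on } G. $$
Let $\mathcal{E}$ be the space of complex $m$-step functions supported on $G$ with $\int \gamma\psi = 0$. We consider $\varphi = z + \psi$, where $(z,\psi) \in \C \oplus \mathcal{E}$, with the norm $\|\varphi\| := |z| + \|\psi\|_\infty$.

\medskip\noindent\emph{Step 1: there is an exact solution $(ce^\varphi, \tilde u, \lambda)$ for $T_m$ with $\|\varphi\| \leq C\eps$.}

Put $X_0 := cu$ and $v := \lambda u^d - T_m X_0^d$. By \eqref{eq:size}, there is an $m$-step function $\ell$ with $\|\ell\|_\infty \leq C$ and $\int \ell X_0 = 1$. The symmetric kernel
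\begin{equation} \label{eq:W}
 W := \sum_{j=1}^k \ell^{\otimes (j-1)} \otimes v \otimes \ell^{\otimes(k-j)} - d\Big(\int vX_0\Big) \ell^{\otimes k}
\end{equation}
satisfies $WX_0^d = v$ and $\|W\| \leq C\eps$. Let $Z$ be the set of $(t,\varphi)$ for which $T_m + tW$ has an $m$-step solution $(ce^\varphi,\tilde u,\lambda)$. It is the zero set of a resultant, and it contains $(1,0)$. We may assume that it is a hypersurface, since otherwise it is the whole space.

Take such a solution with $|t| \leq 2$ and $\|\varphi\| \leq 1/2$, and set $\nu := ce^\varphi \tilde u^k$. Taking norms in the equation shows that $\|ce^\varphi\tilde u\|_k$ is bounded below. Hence $\|\nu\|_1 \geq \kappa_2 > 0$, where $\kappa_2$ depends only on $k$ and $\lambda_0$. The equation also shows that $\tilde u^d$ is a bounded function plus an error $O(\eps)$ in $L^{k/d}$. So $\int_{G^c}|\nu| \leq \kappa_2/8$ if $\kappa_0$ and $\eps$ are small.

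Let $s$ be the norm of the functional $\varphi \mapsto \int \varphi\nu$ on $\C \oplus \mathcal{E}$. Then $|\int \nu| \leq s$, and by duality $\int_G |\nu - b\gamma| \leq s$ for some $b \in \C$. As $\gamma \geq 0$, we deduce
$$ |b|\int\gamma \leq 2s + \int_{G^c}|\nu|, \qquad \|\nu\|_1 \leq 3s + 2\int_{G^c}|\nu|. $$
Thus $s \geq \kappa_2/4$.

Near a generic point of $Z$, the eigenvector can be chosen holomorphically. By \eqref{eq:variation}, the tangent space there contains a vector $(1,\dot\varphi)$ with $\|\dot\varphi\| \leq C_1\eps$, where we may take $C_1 \geq 2$. By continuity, the same holds at every smooth point of $Z$ in our region.

Let $\Theta$ be a smooth $1$-Lipschitz function within $\eps$ of the norm $\|\varphi\|$. Minimize
$$ \Phi := \Theta(\varphi) + 2C_1\eps|t| $$
over $Z \cap \{|t| \leq 2, \|\varphi\| \leq 1/2\}$. Comparison with $(1,0)$ shows that a minimizer $\zeta_0$ is interior and has $\|\varphi\| \leq C\eps$. It remains to show that $t = 0$ there. If not, then at every nearby smooth point, $\Phi$ has derivative at most $-C_1\eps$ along some tangent vector of bounded length.

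This is impossible even if $\zeta_0$ is singular. Indeed, near $\zeta_0$ choose a holomorphic function $q$, with $|q| < 1/e$, which vanishes on the singular locus of $Z$ but on no component of $Z$. Put $L := \log\log(1/|q|)$, and minimize $\Phi + |\zeta - \zeta_0|^2 + \eta L$ on $Z \setminus \{q = 0\}$ in a small closed ball. The minimizers are smooth points which tend to $\zeta_0$ as $\eta \searrow 0$. The Levi form of $L$ is $-|\partial L|^2$, so the second-order condition gives $\eta|\partial L|^2 \leq C'$ on unit tangent vectors, with $C'$ independent of $\eta$. By the first-order condition, the differential of $\Phi$ along $Z$ tends to zero at these points. This contradiction completes Step 1.

\medskip\noindent\emph{Step 2: passing to a real rescaling.}

Write $\varphi = z + \psi_1 + i b\xi$, where $\psi_1, \xi \in \mathcal{E}$ are real, $\|\xi\|_\infty \leq 1$, and $0 \leq b \leq C\eps$. For $\zeta \in \C$, set
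$$ c_\zeta := c \exp\big( \psi_1 + \zeta\xi - C_2(\zeta^2 + \|\psi_1\|_\infty^2) \big). $$
By the definition of $\mathcal{E}$, the term $\psi_1 + \zeta\xi$ changes the entropy only to second order when $\zeta$ is real. By \eqref{eq:pinsker} and \eqref{eq:size}, the last term compensates for this if $C_2$ is large. So there is a constant $a > 0$ such that $c_\zeta$ is $P$-valued with $\Ent(c_\zeta) \geq \Ent(c)$ for $\zeta \in [-a,a]$, and $|c_\zeta| \leq 2$ for complex $|\zeta| \leq a$.

Let $\Gamma$ be the analytic curve of pairs $(\lambda',\zeta)$ such that $\lambda'$ is an eigenvalue of $X \mapsto c_\zeta^d T_m X^d$. By Step 1 and scaling, $\Gamma$ contains a point $(\lambda + O(\eps), ib)$. Put $r'' := r' + C_3\eps$, and let $\Omega$ be the union over $s \geq 1$ of the open disks $s \cdot \operatorname{int} D_{r''}$. If $\Gamma$ meets $\Omega \times [-a,a]$, then scaling $c_\zeta$ by $s^{-1/d}$ gives the required solution. Suppose it does not.

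Let $\omega$ be harmonic in the two halves of the disk $\{|\zeta| < a\}$, equal to $0$ on the real diameter, and equal to $1$ on the two arcs and outside the disk. Then $\omega$ is superharmonic off $[-a,a]$, and $\omega(\zeta) \leq C|\zeta|$. Hence
$$ V(\lambda') := \min\big( \{1\} \cup \{\omega(\zeta) : (\lambda',\zeta) \in \Gamma\} \big) $$
is a nonnegative superharmonic function on $\Omega$. It equals $1$ for $|\lambda'| > 2^d$, where there are no eigenvalues with $|\zeta| \leq a$. (This is the mechanism of the classical cross theorem; see \cite{JP}.)

Apply the mean value inequality along a chain of disks centered on the ray through $\lambda_0$. It gives $V \geq 1/C$ on $D_{r/4}$. Comparison with a harmonic function on an annulus then gives
$$ V(\lambda') \geq (r'' - |\lambda' - \lambda_0|)/C \qquad \text{in } \operatorname{int} D_{r''}, $$
with $C$ independent of $C_3$. At the point found above, this says $(C_3 - C)\eps \leq C\eps$. That is false for large $C_3$, and the lemma follows. \qed

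\subsection{Proof of Lemma \ref{lemma:iso}}

Denote the given eigenvalue by $\lambda_*$. By strict monotonicity, $|\lambda_* - \lambda_0| = r$. By the choice of $r$,
\begin{equation} \label{eq:lip}
 \Sigma(D_{r+s}) \leq \Ent(c) + Cs \quad \text{for small } s > 0.
\end{equation}
Scaling gives $\Ent(tc) - \Ent(c) = O(1-t)$ as $t \nearrow 1$. If $z$ is on the relative boundary of $P$, then every measure with mean $z$ omits a point of $\mu_d$. Mixing with the uniform measure then shows that $(h(tz) - h(z))/(1-t) \to \infty$. By Fatou's lemma, $c$ is in the relative interior almost everywhere. In particular, Lemma \ref{lemma:stable} applies, with one fixed $\kappa$, to $c$ and to every $c'$ obtained by multiplying $c$ by a function with values in $[0,1]$.

Let $\mathcal{U}$ be the set of all $u$ such that $(c,u,\lambda_*)$ is a solution. These functions are uniformly bounded. We record the following consequence of maximality.
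\begin{itemize}
\item[($*$)] Let $(c_j,u_j,\lambda_j)$ be as in Lemma \ref{lemma:limit}, with $c_j \to c$ in $L^2$ and $\lambda_j \to \lambda_*$. Then a subsequence of $c_ju_j^k$ converges weakly to $cu^k$ for some $u \in \mathcal{U}$.
\end{itemize}
Indeed, the limit in Lemma \ref{lemma:limit} has the form $(cb,u,\lambda_*)$, where $b$ is $P$-valued. Strict concavity gives $h(cb) \geq h(c)$, with equality only where $c = 0$ or $b \in \mu_d$. Since $c$ is a maximizer, equality holds almost everywhere, and $b$ can be absorbed into $u$.

\medskip\noindent\emph{Step 1: there is a set $I$ with $M(u) := \int_I cu^k \neq 0$ for all $u \in \mathcal{U}$.}

Choose $\kappa_3 > 0$ such that $\{|c| \geq \kappa_3\}$ has positive measure, and let $\theta > 0$ be small. By separability, this set has a subset $I$ of positive measure on which the sections $T(s,\cdot)$ are within $\theta$ of one another in $L^2([0,1]^d)$.

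Take $u \in \mathcal{U}$, put $X := cu$, and replace $c$ by $c(1 - \eta\one_I)$. By \eqref{eq:pinsker}, the entropy increases by at least $\eta\kappa_3^2|I|/2$. By the symmetry of $T$ and the choice of $I$, the resulting error in \eqref{eq:sol} is at most
$$ d\eta\Big( \Big|\int_I X\Big| + \theta|I| \Big) + O(\eta^2). $$
Combine \eqref{eq:stable} with \eqref{eq:lip} and let $\eta \to 0$. For small $\theta$, we obtain $|\int_I X| \geq \kappa_4|I|$, where $\kappa_4 > 0$ does not depend on $\theta$, $I$ or $u$.

The function $u^d = TX^d/\lambda_*$ oscillates by $O(\theta)$ on $I$, and its modulus is at least $\kappa_4^d$ somewhere on $I$. Therefore
$$ |M(u)| = \Big|\int_I Xu^d\Big| \geq (\kappa_4^k - C\theta)|I|, $$
which is positive for small $\theta$. We now fix $I$.

\medskip\noindent\emph{Step 2: an isotropic solution can be moved into the interior of $D_r$.}

Let $\mathbf{n} := (\lambda_0 - \lambda_*)/r$ be the inward normal. By ($*$) and Step 1, the set of \emph{slopes}
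$$ \mathcal{S} := \Big\{ \frac{\mathbf{n}\int cu^k}{d\lambda_* M(u)} : u \in \mathcal{U} \Big\} $$
is compact. Suppose, for a contradiction, that $0 \in \mathcal{S}$.

Fix a new small constant $\theta > 0$. Choose $q$ holomorphic near the closed unit disk, with $q(0) = 0$ and $\Re q \leq -1$ on $\{|z| = 1, |z-1| > \theta\}$; a Poisson kernel provides one. Choose $b > 0$ with $b\max_{|z| \leq 1}|q| \leq \theta^2/2$. Next choose a real $s_0 < 0$ slightly less than the smallest real point of $\mathcal{S}$, so that $\delta := \dist(s_0,\mathcal{S}) > 0$ satisfies $5\delta^2 < \min(b,\theta^2/2)$. Let $u \in \mathcal{U}$ have slope at distance $\delta$ from $s_0$.

Approximate $c$, $u$ and $\one_I$ by $m$-step functions $c_m$, $u_m$ and $\one_{I_m}$. Using \eqref{eq:W}, correct $T_m$ to an $m$-step kernel $T_m'$ for which $(c_m,u_m,\lambda_*)$ is an exact solution. Then $\|T_m' - T\| \to 0$. Let $Y$ be the analytic set of triples $(w,\tau,[X])$, with $[X]$ in projective space, which satisfy \eqref{eq:X} for
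$$ \text{the kernel } T_m', \qquad \text{the weight } c_m e^{\tau\one_{I_m}}, \qquad \lambda = \lambda_* + \mathbf{n}w. $$
We restrict to a neighborhood of $\{|w| \leq \eta, |\tau| \leq \sqrt\eta\}$. Below, $o(1)$ refers to $\eta \to 0$, with $m$ large in terms of $\eta$.

By ($*$), the homogeneous polynomial $\int_{I_m} X \cdot T_m'X^d$ does not vanish on $Y$. Moreover, the holomorphic function
$$ s := \frac{\mathbf{n} \, T_m'[X]}{d\lambda\int_{I_m} X \cdot T_m'X^d} $$
stays within $o(1)$ of $\mathcal{S}$. A projective variety that misses a hypersurface is finite, so $Y$ has finite fibers over $(w,\tau)$. By counting equations, its components have dimension at least one. By \eqref{eq:variation}, $\dd\tau = s \, \dd w$ on $Y$. Hence $Y$ is a curve, and $w$ is nonconstant on each component.

Put $z := w/\eta$, and maximize
$$ \Psi := -\log\frac{|s - s_0|}{\delta} + 5\delta^2|z|^2 + b\Re q(z) - \Big|\frac{\tau}{\eta} - s_0 z\Big|^2 $$
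over the compact set $Y \cap \{|z| \leq 1, |\tau| \leq \sqrt\eta\}$. The first term is at most $o(1)$ everywhere, and $\Psi = o(1)$ at the point $(0,0,[c_mu_m])$. So at a maximum, for small $\eta$,
$$ |s - s_0| < 2\delta, \qquad |\tau/\eta - s_0z| \leq \theta, \qquad \Re q(z) > -1. $$
In particular, $|\tau| < \sqrt\eta$. Near this point, wherever $z$ is a local coordinate,
$$ \partial_z\partial_{\bar z}\Psi = 5\delta^2 - |s - s_0|^2 > 0. $$
The maximum principle on the normalization of $Y$ forces $|z| = 1$. By the choice of $q$, we then have $|z - 1| \leq \theta$.

We have found a solution for $T_m'$ with
$$ |\lambda - \lambda_0| \leq r - \eta/2, \qquad |\tau - s_0\eta| \leq C\theta\eta, $$
where $C$ does not depend on $\theta$. For large $m$, it is a $C\theta\eta$-solution for $T$ with the weight $c' := ce^{s_0\eta\one_I}$. Since $s_0$ is real and negative, $c'$ is $P$-valued and $\Ent(c') \geq \Ent(c)$. Now \eqref{eq:stable} gives
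$$ \Sigma(D_{r - \eta/2 + C\theta\eta}) \geq \Ent(c) = \Sigma(D_r). $$
For small $\theta$, this contradicts strict monotonicity. Thus $0 \notin \mathcal{S}$, which proves the lemma. \qed

\begin{thebibliography}{99}

\bibitem{AW} J.-M. Aza\"is, M. Wschebor, \emph{Level Sets and Extrema of Random Processes and Fields}, Wiley, 2009.

\bibitem{BCLSV} C. Borgs, J. Chayes, L. Lov\'asz, V. T. S\'os, K. Vesztergombi, \emph{Convergent sequences of dense graphs II}, Ann. of Math. 176 (2012).

\bibitem{CEH} D. Cohen-Steiner, H. Edelsbrunner, J. Harer, \emph{Stability of persistence diagrams}, Discrete Comput. Geom. 37 (2007).

\bibitem{C} J. Cooper, \emph{Adjacency spectra of random and complete hypergraphs}, Linear Algebra Appl. 596 (2020); arXiv:1507.07118.

\bibitem{CD} J. Cooper, A. Dutle, \emph{Spectra of uniform hypergraphs}, Linear Algebra Appl. 436 (2012).

\bibitem{CD2} J. Cooper, A. Dutle, \emph{Computing hypermatrix spectra with the Poisson product formula}, Linear Multilinear Algebra 63 (2015).

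\bibitem{FK} A. Frieze, R. Kannan, \emph{Quick approximation to matrices and applications}, Combinatorica 19 (1999).

\bibitem{GKZ} I. M. Gelfand, M. M. Kapranov, A. V. Zelevinsky, \emph{Discriminants, Resultants, and Multidimensional Determinants}, Birkh\"auser, 1994.

\bibitem{JP} M. Jarnicki, P. Pflug, \emph{Separately Analytic Functions}, European Mathematical Society, 2011.

\bibitem{L} L.-H. Lim, \emph{Singular values and eigenvalues of tensors: a variational approach}, Proc. IEEE CAMSAP, 2005.

\bibitem{LB} C. Liu, C. Bu, \emph{Spectra of centered adjacency tensors of Erd\H{o}s--R\'enyi random uniform hypergraphs}, arXiv:2612.12644.

\bibitem{LS} L. Lov\'asz, B. Szegedy, \emph{Szemer\'edi's lemma for the analyst}, Geom. Funct. Anal. 17 (2007).

\bibitem{MD} N. S. Mendelsohn, A. L. Dulmage, \emph{Some generalizations of the problem of distinct representatives}, Canad. J. Math. 10 (1958).

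\bibitem{Q} L. Qi, \emph{Eigenvalues of a real supersymmetric tensor}, J. Symbolic Comput. 40 (2005).

\bibitem{S} P. \'Sniady, \emph{Random regularization of Brown spectral measure}, J. Funct. Anal. 193 (2002).

\bibitem{YY} Y. Yang, Q. Yang, \emph{Further results for Perron--Frobenius theorem for nonnegative tensors}, SIAM J. Matrix Anal. Appl. 31 (2010).

\bibitem{Z} Y.-N. Zheng, \emph{The characteristic polynomial of the complete $3$-uniform hypergraph}, Linear Algebra Appl. 627 (2021).

\end{thebibliography}

\end{document}
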